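\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Problem}[Thm]{Problem}
\newtheorem{Claim}{Claim}[Thm]

\newcommand{\prf}{\noindent{\bf Proof\ \ }}
\newcommand{\qedof}[1]{\mbox{}\hfill$\Box$~(#1)\medskip}
\newcommand{\prfC}{\noindent$\vdash$\ \ }
\newcommand{\qedC}[1]{\mbox{}\hfill$\dashv$~(Claim~\ref{#1})\medskip}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\Lim}{\mathit{Lim}(\omega_1)}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\sss}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\title{\bf Clubs need not split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
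\maketitle

\begin{abstract}
We prove that the club principle is consistent with
$\hh=2^{\aleph_0}=\aleph_2$. In particular it does not imply that the
splitting number is $\aleph_1$. This answers a question of Brendle and
Hru\v{s}\'ak and two questions of Garti and Shelah. The model is obtained
from CH by a variant of the CS$^*$-iteration of Fuchino, Shelah and Soukup.
Laver forcings along generic ultrafilters are iterated with countable
support, and an extension may lengthen only finitely many stems.
\end{abstract}

{\footnotesize\it
\centerline{Keywords: club principle, distributivity number, splitting number, iterated forcing.}
\centerline{2020 Mathematics Subject Classification: 03E35, 03E17, 03E05.}}

\section{Splitting with a club}

This paper is about the effect of Ostaszewski's principle $(\clubsuit)$
\cite{Os} on two cardinal invariants of the continuum. We first recall the
notions involved. Let $\Lim$ be the set of countable limit ordinals and let
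$E\subseteq\Lim$ be stationary.
\begin{description}
\item[$\clubsuit(E)$:] {\it There are cofinal sets $C_\delta\subseteq\delta$ of
order type $\omega$, for $\delta\in E$, such that every uncountable subset of
$\omega_1$ includes one of them.}
\end{description}
The principle $(\clubsuit)$, also called tiltan, is $\clubsuit(\Lim)$. It
implies the stick principle, which only asks for a family of $\aleph_1$
infinite sets such that every uncountable subset of $\omega_1$ includes one of them.

A family $\mathcal D\subseteq[\omega]^\omega$ is {\it open dense} if it is
closed downwards under $\subseteq^*$ and every infinite set has a subset in
$\mathcal D$. The {\it distributivity number} $\hh$ is the least number of open dense
families with empty intersection. The {\it splitting number} $\sss$ is the least size
of a family $\mathcal F$ such that every infinite $a\subseteq\omega$ meets
both $b$ and $\omega\setminus b$ in an infinite set for some $b\in\mathcal F$. We have
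$\mathfrak p\leq\mathfrak t\leq\hh\leq\min(\mathfrak b,\sss,\mathfrak g)$;
see \cite{Bl}.

Shelah showed that $(\clubsuit)$ is consistent with $\neg$CH
\cite[I.7]{Sh}, so one may ask which invariants can be large in its presence.
Some cannot. The stick principle refutes Martin's axiom for
$\mathrm{Fn}(\omega_1,2)$ and $\aleph_1$ dense sets (see
\cite[Fact 1.3]{FSS}), and hence it implies
$\mathfrak p=\mathfrak t=\aleph_1$. By Truss \cite{Tr}, it also implies that one of
$\mathrm{cov}(\mathcal M)$ and $\mathrm{cov}(\mathcal N)$ is $\aleph_1$.
In the other direction, Fuchino, Shelah and Soukup \cite{FSS} obtained
$(\clubsuit)$ with $\mathrm{cov}(\mathcal M)$ large. Brendle \cite{Br} obtained it
with $\mathrm{cov}(\mathcal N)$ large, and Garti and Shelah \cite{GS2} with
$\mathrm{add}(\mathcal M)$ large.

The cases of $\hh$ and $\sss$ remained open. Brendle and Hru\v{s}\'ak asked whether
$(\clubsuit)$ is consistent with $\hh>\aleph_1$. A positive answer was
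claimed in \cite{Mi1}, but the revised version \cite{Mi2} of that paper is
confined to bounding forcings, which do not increase $\hh$ over a model of CH. Garti
\cite{Ga} proved the consistency of $\clubsuit_{\kappa^+}$ with
$\sss_\kappa>\kappa^+$ for supercompact $\kappa$, and conjectured that
$(\clubsuit)$ implies $\sss=\aleph_1$. Garti and Shelah \cite{GS3} derived
$\sss=\aleph_1$ from the stronger principle superclub. The
consistency of $(\clubsuit)+\sss>\aleph_1$ is the first of their open problems. They had
also asked \cite[Problem 2.21]{GS1} whether $(\clubsuit)$ is consistent with
the polarized relation
$\binom{\omega_1}{\omega}\to\binom{\omega_1}{\omega}^{1,1}_2$.
We answer all three questions.

\begin{Thm}\label{main}
{\rm(CH)} There is a proper $\aleph_2$-cc partial ordering which forces
$\hh=2^{\aleph_0}=\aleph_2$ and forces $\clubsuit(E)$ for every stationary
$E\subseteq\Lim$ of the ground model.
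\end{Thm}

By the remarks above, $\hh$ cannot be replaced here by $\mathfrak t$.

The underlying idea comes from \cite{FSS}. Conditions have countable support, but
an extension may change only finitely many of the old coordinates. The
extensions which change none of them form a $\sigma$-closed ``horizontal''
ordering. A condition which forces a new ordinal into an uncountable set
can therefore be copied infinitely often into a countable model, in such a way that
all copies leave a fixed horizontal sequence in the same finite part. For Cohen
forcing the union of the copies is a condition. For Hechler forcing,
Garti and Shelah \cite{GS2} let the types of the copies converge and use
sweetness to get a lower bound. We also use converging copies.

To increase $\hh$, however, we must intersect infinitely many infinite subsets of
$\omega$, and convergence does not keep such an intersection infinite. We add two ingredients.
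First, we restrict only the changes of stems, as in Magidor's iteration of
Prikry forcing \cite{Ma}. This yields a pure decision property.
Second, we make the ultrafilter at each coordinate concentrate on a diagonal set whose
elements are indexed by values of the preceding generic reals. Pure decision then shows
that infinitely many elements of this set survive in all the copies.

Section \ref{iter} introduces the iteration and computes $\hh$. Section
\ref{pure} deals with pure extensions. The copying argument is in Section
\ref{copy}, and Theorem \ref{main} is deduced in Section \ref{results}.

\section{A Prikry type CS$^*$-iteration}\label{iter}

We write $q\leq p$ if $q$ is stronger than $p$, and $\Vdash\varphi$ if every
condition forces $\varphi$.

For $a\in[\omega]^\omega$, an {\it $a$-tree} is a tree
$T\subseteq\omega^{<\omega}$ with a node $s$, its {\it stem}, such that
every node is comparable with $s$ and
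\[ a\subseteq^*\{n: t\conc n\in T\}\quad\mbox{whenever } s\subseteq t\in T.\]
It is {\it full} if it contains all sequences comparable with $s$. The set of
its branches is $[T]$. Let $Q$ be the set of pairs $(a,T)$ such that $T$ is
an $a$-tree, ordered by
\[(a',T')\leq(a,T)\quad\Leftrightarrow\quad a'\subseteq^*a\mbox{ and }T'\subseteq T.\]
Then $Q$ embeds densely into
$\mathcal P(\omega)/\mathrm{fin}*\mathbb L(\dot U)$, where $\dot U$ is the generic
ultrafilter and $\mathbb L(\dot U)$ is the associated Laver forcing. A
generic filter on $Q$ thus gives an ultrafilter $U$ and a function
$L\in\omega^\omega$, and it consists of the pairs $(a,T)$ with $a\in U$ and
$L\in[T]$. The range of $L$ is infinite and almost included in every member
of $U$.

The next lemma collects standard facts on $\mathbb L(U)$ (see \cite{JS}). The rank
argument goes back to \cite{BD}. The variable $t$ ranges over $\omega^{<\omega}$.

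\begin{Lemma}\label{Q}
Let $a\in[\omega]^\omega$.
\begin{itemize}
\item[\rm a)] Given statements $\varphi_t$ of the forcing language, there are
$a'\in[a]^\omega$ and $a'$-trees $T_t$ with stem $t$ such that $(a',T_t)$
decides $\varphi_t$.
\item[\rm b)] Given an open dense $D\subseteq Q$, there are $a'\in[a]^\omega$,
$a'$-trees $T_t$ with stem $t$, and ordinals $\rho(t)$ with the following
property. If $\rho(t)=0$ then $(a',T_t)\in D$. If $\rho(t)>0$ then
$\rho(t\conc n)<\rho(t)$ for all $t\conc n\in T_t$.
\item[\rm c)] Given $a$-trees $T_t$ with stem $t$, it is forced that if
$a\in U$ then $L\in[T_{L\re n}]$ for almost all $n$.
\end{itemize}
\end{Lemma}
\prf For a) and b), work in $V[U]$ where $U\ni a$ is generic. The trees $T$ with
$(a',T)\in D$ for some $a'\in U$ form an open dense set
$D'\subseteq\mathbb L(U)$. Let $\rho(t)=0$ if a member of $D'$ has stem $t$.
Otherwise let $\rho(t)$ be the least $\alpha$ with
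$\{n:\rho(t\conc n)<\alpha\}\in U$. If $\rho(t)$ were undefined, some tree in
$\mathbb L(U)$ with stem $t$ would have $\rho$ undefined at all nodes
extending $t$, and it would have no extension in $D'$. This gives the objects in b).

If $D$ is the set of conditions deciding $\varphi$, then induction on
$\rho(t)$ shows that a tree with stem $t$ decides $\varphi$. Indeed, $U$-many of
the trees obtained for the nodes $t\conc n$ decide it in the same way, and we take their union.
All these countable objects are in $V$, and a small enough $a'\in U$ works for
all $t$ at once.

For c), let $(a',T)$ have stem $s$, where $a'\subseteq^*a$. The nodes $t\in T$ which
belong to $T_{t'}$ whenever $s\subseteq t'\subseteq t$ form an $a'$-tree with
stem $s$. \qedof{Lemma \ref{Q}}

We define $P_\eta$ for $\eta\leq\omega_2$ by recursion. A condition is a
function $p$ with $\dom(p)\in[\eta]^{\leq\aleph_0}$ such that
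$p(\xi)=(a^p_\xi,T^p_\xi)$ is a $P_\xi$-name with $\Vdash p(\xi)\in Q$.
Names are taken from a fixed set of representatives, and $s^p_\xi$ names the
stem of $T^p_\xi$. We let $q\leq p$ if $\dom(p)\subseteq\dom(q)$ and
\begin{itemize}
\item[i)] $q\re\xi\Vdash q(\xi)\leq p(\xi)$ for all $\xi\in\dom(p)$;
\item[ii)] the set
$\Delta(q,p)=\{\xi\in\dom(p):q\re\xi\not\Vdash s^q_\xi=s^p_\xi\}$ is finite.
\end{itemize}
The extension is {\it pure} if $\Delta(q,p)=\emptyset$. A pure extension may
shrink all the old trees, and it may have arbitrary stems at new coordinates.
Put $P=P_{\omega_2}$.

Every restriction of a condition is a weaker condition, and the union of two
conditions with disjoint domains is their greatest lower bound. If
$p\in P_\eta$ and $f\leq p\re\xi$ in $P_\xi$, then $f\cup p\re[\xi,\eta)\leq p$.
So, as in \cite[\S4]{FSS}, $P_\xi$ is a complete suborder of $P_\eta$, and
$P_{\xi+1}$ is equivalent to $P_\xi*\dot Q$. We write $G$ for the generic
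filter, $G_\xi=G\cap P_\xi$, and $U_\xi$, $L_\xi$ for the objects added at
coordinate $\xi$. For a set $W$ of conditions, $W\re\xi=\{r\re\xi:r\in W\}$.

Suppose $q\leq p$. For $\xi\in\dom(p)$, replace $q(\xi)$ by the name which equals $q(\xi)$ if
$q\re\xi\in G_\xi$ and equals $p(\xi)$ otherwise. The result is equivalent to $q$. It satisfies
$\Vdash q(\xi)\leq p(\xi)$, and also $\Vdash s^q_\xi=s^p_\xi$ for
$\xi\notin\Delta(q,p)$. We call this {\it normalizing $q$ over $p$}. The same mixing
is understood whenever we shrink a tree in a way which is legitimate only below
the preceding part of the condition.

A {\it skeleton} is a condition all of whose trees are forced to be full. The
skeleton $\sk(p)$ has the same domain, sets $a^p_\xi$ and stems as $p$.
The {\it horizontal ordering} of skeletons is defined by $k'\preceq k$ if
$\dom(k)\subseteq\dom(k')$ and
\[ \Vdash a^{k'}_\xi\subseteq^*a^k_\xi\mbox{ and }s^{k'}_\xi=s^k_\xi
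\qquad\mbox{for all }\xi\in\dom(k).\]
This ordering is $\sigma$-closed.

Suppose that $k\preceq\sk(p_n)$ for finitely or countably many
conditions $p_n$, and that only finitely many different trees occur at each coordinate.
Intersecting these trees gives a condition with skeleton $k$ which is a pure
extension of every $p_n$. We call it the {\it meet} of the $p_n$ {\it over $k$}. For a single
condition $p$ we write $k\wedge p$.

A {\it pattern} is a finite partial function $\sigma$ from $\omega_2$ to
$\omega^{<\omega}$. For a skeleton $k$ with $\dom(\sigma)\subseteq\dom(k)$, the skeleton $k^\sigma$
is obtained by replacing the stem at each $\xi\in\dom(\sigma)$ by $\sigma(\xi)$.
The following corresponds to \cite[Lemma 5.1]{FSS}.

\begin{Lemma}\label{pattern}
If $k$ is a skeleton and $r\leq k$ in $P_\eta$, then there are $r'\leq r$ and a pattern
$\sigma$ with $\sk(r')\preceq k^\sigma$.
\end{Lemma}
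\prf We show by induction on $\zeta\leq\eta$ that $r$ can be extended, changing it only
below $\zeta$, to an $r'$ such that $r'\re\nu$ decides $s^{r'}_\nu$ for all
$\nu\in\Delta(r',k)\cap\zeta$. If $\Delta(r,k)\cap\zeta$ is nonempty, let $\nu$ be its maximum.
Extend $r\re\nu$ to decide $s^r_\nu$, and apply the induction hypothesis
for $\nu$. This adds nothing to $\Delta(r,k)$ above $\nu$. For $\zeta=\eta$,
let $\sigma$ list the decided stems and normalize $r'$ over $k^\sigma$.
\qedof{Lemma \ref{pattern}}

By a {\it model} we mean a countable elementary submodel of a fixed large
$\mathcal H(\theta)$ which contains the iteration. Let $M$ be a model with
$\eta\in M$. A {\it horizontal filter} for $M$ and $P_\eta$ is a $\preceq$-filter $H$
on the skeletons in $M\cap P_\eta$ which meets every $\preceq$-dense set in $M$.
A {\it bound} of $H$ is a skeleton with domain $M\cap\eta$ which is $\preceq$
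every member of $H$. Every skeleton in $M\cap P_\eta$ belongs to a horizontal filter, and every
such filter has a bound.

If $\sigma$ is a pattern with domain in $M\cap\eta$, then the skeletons $k^\sigma$ for $k\in H$
generate another horizontal filter $H^\sigma$. The reason is that $k\mapsto k^\sigma$ is an
isomorphism between two cones of $\preceq$, and it belongs to $M$. If $h$ is a bound of $H$,
then $h^\sigma$ is a bound of $H^\sigma$.

\begin{Lemma}\label{reflect}
Let $h$ be a bound of a horizontal filter $H$ for $M$ and $P_\eta$.
\begin{itemize}
\item[\rm a)] If $S\in M$ is a subset of $P_\eta$ and some $r\in S$ has
$\sk(r)\preceq h$, then some $r'\in S\cap M$ has $\sk(r')\in H$.
\item[\rm b)] If $D\in M$ is open dense in $P_\eta$, then the conditions $r'\in D\cap M$
with $\sk(r')\in H^\sigma$ for some $\sigma$ form a set which is predense below $h$.
\end{itemize}
In particular, $h$ is $(M,P_\eta)$-generic and $P_\eta$ is proper.
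\end{Lemma}
\prf a): Consider the skeletons which either are of the form $\sk(r')$ with
$r'\in S$, or have no such skeleton below them. They form a $\preceq$-dense set in $M$,
so one of them is in $H$. It lies above $\sk(r)$, so it is of the first kind.

b): Any extension of $h$ can be extended to an $r\in D$ with
$\sk(r)\preceq h^\sigma$ for some $\sigma$. Part a) for $H^\sigma$ gives $r'\in D\cap M$
with $\sk(r')\in H^\sigma$. The meet of $r$ and $r'$ over $\sk(r)$ extends both.

Finally, for $p\in M\cap P_\eta$ choose $H\ni\sk(p)$. Then $h\wedge p$ is a generic
extension of $p$. \qedof{Lemma \ref{reflect}}

\begin{Lemma}\label{h}
{\rm(CH)} {\rm a)} For $\eta<\omega_2$, $P_\eta$ has a dense subset $D_\eta$ of size at most
$\aleph_1$.\\
{\rm b)} $P$ has the $\aleph_2$-cc.\\
{\rm c)} $P$ forces $\hh=2^{\aleph_0}=\aleph_2$.
\end{Lemma}
\prf a): We use induction on $\eta$. Given $p\in P_\eta$, take a model $M$
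containing $p$, $\eta$ and $(D_\xi)_{\xi<\eta}$, and a horizontal filter
$H\ni\sk(p)$ with bound $h$. For a $P_\xi$-name $y\in M$ of a subset of $\omega$ or of
$\omega^{<\omega}$, put
\[ y^*=\{(\check n,f):f\in D_\xi\cap M,\ f\Vdash n\in y\}.\]
Every $(M,P_\xi)$-generic condition forces $y=y^*$.

For $\xi\in M\cap\eta$, let $T_\xi\in M$ be $T^p_\xi$ if $\xi\in\dom(p)$, and otherwise a name
for the full tree with the stem given by $H$. Let $q(\xi)$ name the pair consisting of
a canonical pseudo-intersection of the sets $(a^k_\xi)^*$, $k\in H$, and the tree
$T_\xi^*$. If this does not define an element of $Q$, let $q(\xi)$ be trivial.

By induction on $\xi$, $q\re\xi$ is a pure extension of $p\re\xi$ and of all
$k\re\xi$ for $k\in H$. Indeed, suppose this holds for some $\xi\in M$. Mixing the sets $a^q_\nu$ with
the sets $a^h_\nu$, we see that $q\re\xi$ extends a bound of the horizontal filter $H\re\xi$.
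Hence it is generic, and it forces that the starred names at $\xi$ have the intended values.
So $q\leq p$. Now $q$ is determined by its domain and countably many
countable subsets of $(\omega\cup\omega^{<\omega})\times\bigcup_{\xi<\eta}D_\xi$.
By CH there are only $\aleph_1$ such conditions.

b): Let $p_\alpha\in P$ for $\alpha<\omega_2$. Apply Fodor's lemma to the ordinals of
cofinality $\omega_1$, and then a). We get $\xi<\omega_2$, $f\in D_\xi$ and
$\aleph_2$ many $\alpha>\xi$ with $\dom(p_\alpha)\cap\alpha\subseteq\xi$ and
$f\leq p_\alpha\re\xi$. Two of them, $\alpha<\beta$, satisfy
$\dom(p_\alpha)\subseteq\beta$. Then $p_\alpha$ and $p_\beta$ are compatible.

c): By properness, each real of $V[G_\eta]$ is the value of a name built from countably many
conditions. So if $\mathrm{cf}(\eta)>\omega$, it appears at an earlier stage. Also, for $\eta<\omega_2$
there is by a) a set $Y_\eta$ of $\aleph_1$ many $P_\eta$-names which name all subsets of $\omega$ in
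$V[G_\eta]$. Thus $2^{\aleph_0}\leq\aleph_2$ is forced.

Let $\dot{\mathcal D}_\alpha$, $\alpha<\omega_1$, name open dense families. For each $\alpha$
and each $y\in\bigcup_\xi Y_\xi$, fix a maximal antichain whose elements force, each for some particular
$z\in\bigcup_\xi Y_\xi$, that if $y$ is infinite then $z\subseteq y$ and
$z\in\dot{\mathcal D}_\alpha$. By b), there is $\eta<\omega_2$ of cofinality $\omega_1$ such that, for
$y\in\bigcup_{\xi<\eta}Y_\xi$, these antichains lie in $P_\eta$ and these $z$ are
$P_\eta$-names. Then each $\mathcal D_\alpha$ includes a family which belongs to
$V[G_\eta]$ and is dense there. This family meets $U_\eta$. So the range of $L_\eta$ is in
$\bigcap_\alpha\mathcal D_\alpha$. \qedof{Lemma \ref{h}}

\section{Pure extensions}\label{pure}

The three lemmas of this section are proved in $V$. The first one merges many possible
tails of a condition into a single tail.

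\begin{Lemma}\label{mix}
Let $\xi\leq\eta$ and $p\in P_\eta$. Let $W\subseteq P_\eta$ be a set of extensions of $p$, and
let $k\in P_\xi$ be a skeleton. Then there are a skeleton $k'\preceq k$ in $P_\xi$ and a
condition $w$ with $\dom(p)\setminus\xi\subseteq\dom(w)\subseteq[\xi,\eta)$ such that:
\begin{itemize}
\item[\rm a)] $\Vdash w(\nu)\leq p(\nu)$ for $\nu\in\dom(p)\setminus\xi$. If
$\Delta(r,p)\subseteq\xi$ for all $r\in W$, then also $\Vdash s^w_\nu=s^p_\nu$ for these $\nu$.
\item[\rm b)] If $f\leq k'$ in $P_\xi$ forces that $G_\xi$ meets $W\re\xi$, then there are
$f'\leq f$ in $P_\xi$ and $r\in W$ with $f'\cup w\leq r$. Hence $k'\cup w$ forces that if
$G_\xi$ meets $W\re\xi$, then $G$ meets $W$.
\item[\rm c)] Every $f\in P_\xi$ has an extension $f'\in P_\xi$ such that
$f'\Vdash s^w_\nu=s^p_\nu$ for all but finitely many $\nu\in\dom(p)\setminus\xi$.
\end{itemize}
\end{Lemma}
\prf Take a model $K$ containing $\xi$, $W$ and $k$. Let $k'$ be a bound of a
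horizontal filter for $K$ and $P_\xi$ which contains $k$. List the members of $W\cap K$,
normalized over $p$, as $r_0,r_1,\ldots$. By genericity, $k'$ forces that if $G_\xi$ meets $W\re\xi$,
then it contains some $r_n\re\xi$.

Let $\dom(w)=(\dom(p)\cup\bigcup_n\dom(r_n))\setminus\xi$. If $n$ is least with
$r_n\re\xi\in G_\xi$, let $w$ agree with $r_n$ on $\dom(r_n)\setminus\xi$. If there is no such $n$, let it agree with $p$ on $\dom(p)\setminus\xi$.
In either case let it be trivial elsewhere.
Then a) is clear. For b) and c), extend $f$ to decide which case holds, and to lie below
$r_n\re\xi$ if the case is the one of $r_n$. \qedof{Lemma \ref{mix}}

The proof of pure decision adapts the usual proof of the Prikry property for
Magidor iterations (see \cite[\S6]{Gi}).

\begin{Lemma}\label{decide}
Let $\xi\leq\eta$, let $k\in P_\eta$ be a skeleton, and let $\varphi$ be a $P_\eta$-statement.
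Then there are $w\in P_\eta$ and a $P_\xi$-statement $\psi$ such that
$\sk(w)\preceq k$, $w\re\xi$ is a skeleton, and $w\Vdash\varphi\leftrightarrow\psi$.
\end{Lemma}
\prf Write $\varphi^1=\varphi$ and $\varphi^0=\neg\varphi$. For $\varepsilon<2$ and
$\xi\leq\zeta\leq\eta$ put
\[ W^\varepsilon_\zeta=\{r\in P_\eta:r\leq k,\ \Delta(r,k)\subseteq\zeta,\ r\Vdash\varphi^\varepsilon\},
\qquad E^\varepsilon_\zeta=W^\varepsilon_\zeta\re\zeta.\]
For $\nu\in\dom(k)\setminus\xi$, use Lemma \ref{Q}\,a) to choose a name $v(\nu)$
for an extension of $k(\nu)$ with the same stem which decides, for both $\varepsilon$, whether
$G_{\nu+1}$ meets $E^\varepsilon_{\nu+1}$.

\begin{Claim}\label{dense}
$E^0_\xi\cup E^1_\xi$ is dense below $k\re\xi$.
\end{Claim}
\prfC Let $f\leq k\re\xi$ in $P_\xi$. Some extension of $f\cup v$ decides $\varphi$. So there is a
least $\zeta\geq\xi$ such that $f\cup v\re\zeta$ has an extension
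$r\in E^\varepsilon_\zeta$ for some $\varepsilon$. Suppose that $\zeta>\xi$. By minimality,
$\zeta=\nu+1$ where $\nu=\max\Delta(r,k)$.

Since $r\re\nu$ forces $r(\nu)\leq v(\nu)$, the choice of $v(\nu)$ shows that
$g=r\re\nu\cup\{(\nu,v(\nu))\}$ forces that $G_\zeta$ meets $E^\varepsilon_\zeta$. Apply
Lemma \ref{mix} at $\zeta$ to the condition $k$, the set $W^\varepsilon_\zeta$ and the skeleton
$\sk(g)$, and let $k'$, $w$ be the result. Then
$(k'\wedge g)\cup w\in W^\varepsilon_\nu$. Its restriction to $\nu$ extends $r\re\nu$,
contrary to the minimality of $\zeta$. \qedC{dense}

Let $\psi$ say that $G_\xi$ meets $E^1_\xi$. Let $W$ be the set of $r\leq k$ with
$\Delta(r,k)\subseteq\xi$ which force $\varphi\leftrightarrow\psi$. Then $W\re\xi$
includes $E^1_\xi$, and it contains all members of $E^0_\xi$ which force $\neg\psi$. By the claim it is
dense below $k\re\xi$. Apply Lemma \ref{mix} at $\xi$ to $k$, $W$ and $k\re\xi$. The
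resulting condition $k'\cup w$ is as required. \qedof{Lemma \ref{decide}}

The last lemma is the analogue of Lemma \ref{Q}\,b) for limit stages.

\begin{Lemma}\label{rank}
Let $(\xi_m)_{m<\omega}$ be strictly increasing with supremum $\lambda$. Let $p\in P_\lambda$, and
let $D\subseteq P_\lambda$ be open dense. Then there are $p'\in P_\lambda$, with skeleton
$k\preceq\sk(p)$ and with $\Vdash T^{p'}_\nu\subseteq T^p_\nu$ for $\nu\in\dom(p)$,
and $P_{\xi_m}$-names $\rho_m$ for ordinals, such that for all $m$:
\begin{itemize}
\item[\rm a)] $k\re\xi_m\cup p'\re[\xi_m,\xi_{m+1})$ forces that $\rho_m=0$ or
$\rho_{m+1}<\rho_m$.
\item[\rm b)] If $f\leq k\re\xi_m$ in $P_{\xi_m}$ forces $\rho_m=0$, then some
$f'\leq f$ in $P_{\xi_m}$ has $f'\cup p'\re[\xi_m,\lambda)\in D$.
\end{itemize}
\end{Lemma}
\prf By Lemma \ref{reflect}\,b), there are a skeleton $k_0\preceq\sk(p)$, conditions
$r_n\in D$ and patterns $\sigma_n$, for $n<\omega$, such that $k_0^{\sigma_n}\preceq\sk(r_n)$ and
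$\{r_n:n<\omega\}$ is predense below $k_0$. Choose $m(n)\geq n$ with
$\dom(\sigma_n)\subseteq\xi_{m(n)}$. Let $p_0$ be the meet over $k_0$ of $p$ and all the
tails $r_n\re[\xi_{m(n)},\lambda)$. Let $\beta_m$ be the $P_{\xi_m}$-statement
\[ \mbox{``$r_n\re\xi_m\in G_{\xi_m}$ for some $n$ with $m(n)\leq m$''.}\]
Then $k_0$ forces $\beta_m$ for almost all $m$.

Say that $r\in P_{\xi_{m+1}}$ is an {\it $m$-step} if $r\leq k_0\re\xi_{m+1}$ and
$\Delta(r,k_0\re\xi_{m+1})\subseteq\xi_m$. We define the $P_{\xi_m}$-statement
$\rho_m\leq\alpha$ by recursion on $\alpha$, for all $m$ simultaneously. It says that either $\beta_m$ holds,
or there are $\alpha'<\alpha$ and an $m$-step $r$ with $r\re\xi_m\in G_{\xi_m}$
and $r\Vdash\rho_{m+1}\leq\alpha'$. Let $\rho_m$ name the least such $\alpha$, or $\infty$
if there is none. Thus $\rho_m=0$ is equivalent to $\beta_m$.

\begin{Claim}\label{finite}
$k_0\re\xi_m\Vdash\rho_m<\infty$.
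\end{Claim}
\prfC Suppose that $f_m\leq k_0\re\xi_m$ forces $\rho_m=\infty$. Apply Lemma \ref{decide} at
$\xi_m$ to the skeleton $\sk(f_m)\cup k_0\re[\xi_m,\xi_{m+1})$ and the statement
$\rho_{m+1}=\infty$. Let $w$, $\psi$ be the result, and let $f_{m+1}$ be the meet of $w$ and $f_m$ over
$\sk(w)$.

If some $f\leq f_{m+1}\re\xi_m$ forced $\neg\psi$, then
$f\cup f_{m+1}\re[\xi_m,\xi_{m+1})$ would be an $m$-step which forces
$\rho_{m+1}<\infty$. It would then force $\rho_{m+1}\leq\alpha'$ for some fixed $\alpha'$, and so
$f$ would force $\rho_m<\infty$. Hence $f_{m+1}\Vdash\rho_{m+1}=\infty$.

Repeat this to obtain $f_n$ for all $n\geq m$. Their skeletons are $\preceq$-decreasing, and a
tree is never changed once it has been introduced. So they have a meet. This meet extends $k_0$ and forces
$\neg\beta_n$ for all $n\geq m$, a contradiction. \qedC{finite}

The value $\infty$ is therefore irrelevant, and we replace it by $0$. Let $W_m$ be the
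set of $m$-steps which force that $\rho_m=0$ or $\rho_{m+1}<\rho_m$. By the claim, $W_m\re\xi_m$
is dense below $k_0\re\xi_m$.

Start with $k^0=k_0\re\xi_0$. Given $k^m$, apply Lemma
\ref{mix} at $\xi_m$ to $k_0\re\xi_{m+1}$, $W_m$ and $k^m$. If $k'$, $w_m$ is the result, put
$k^{m+1}=k'\cup\sk(w_m)$. Let $k\in P_\lambda$ be a $\preceq$-lower bound of the $k^m$, and let
$p'$ be the meet over $k$ of $p_0$ and all the $w_m$.

Then a) holds by the choice of $w_m$. In b), $f$ forces $\beta_m$. So we can take
$f'\leq f,\,r_n\re\xi_m$ for some $n$ with $m(n)\leq m$. Then
$f'\cup p'\re[\xi_m,\lambda)\leq r_n$. \qedof{Lemma \ref{rank}}

\section{Copying a condition}\label{copy}

\begin{Prop}\label{ladder}
Suppose that $p\in P$ forces $\dot X\in[\omega_1]^{\aleph_1}$. Let $M$ be a model containing
$p$ and $\dot X$, and let $\delta=M\cap\omega_1$. Then there are a cofinal set
$x\subseteq\delta$ of order type $\omega$ and a condition with domain $M\cap\omega_2$
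which forces $p\in G$ and $x\subseteq\dot X$.
\end{Prop}
\prf The proof takes up this section. Put $R=M\cap\omega_2$.

\medskip\noindent{\it The condition to be copied.}
Fix a horizontal filter $H\ni\sk(p)$ for $M$ and $P$. For $\xi\in R$, let $s_\xi\in M$ name
the stem which the members of $H$ have at $\xi$. Let
$\cA_\xi=\{B_{\xi,i}:i<\omega\}$ be the set of all $P_\xi$-names $B\in M$ such that
$\Vdash a^k_\xi\subseteq^*B\subseteq\omega$ for some $k\in H$. Let $b_{\xi,i}\in M$ name the
least element of $B_{\xi,0}\cap\dots\cap B_{\xi,i}$ which is above all $b_{\xi,i'}$ for $i'<i$.
Write $b_\xi[I]=\{b_{\xi,i}:i\in I\}$. Thus $b_\xi[\omega]$ is forced to be almost included in every
member of $\cA_\xi$.

For nonzero $\xi\in R$ and $m<\omega$, we define an ordinal $\xi_m\in R\cap\xi$ and a $P_\xi$-name
$y_{\xi,m}\in M$.
\begin{itemize}
\item If $\xi=\zeta+1$, then $\xi_m=\zeta$ and $y_{\xi,m}=L_\zeta(m)$.
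\item If $\xi$ is a limit, then $(\xi_m)_{m<\omega}$ is strictly increasing and cofinal in
$R\cap\xi$, and $y_{\xi,m}=L_{\xi_m}(|s_{\xi_m}|)$. This is the first value after the stem.
\end{itemize}
Let $J_0=\omega$, and for $\xi>0$ let $J_\xi$ name the set
\[ \{i: y_{\xi,m}=b_{\xi_m,i}\mbox{ for some }m\}.\]
Let $h$ be the bound of $H$ in which $a^h_\xi$ is $b_\xi[J_\xi]$ if $J_\xi$ is infinite, and is
$b_\xi[\omega]$ otherwise.

Choose $c\leq h\wedge p$ and $\gamma\in[\delta,\omega_1)$ with $c\Vdash\gamma\in\dot X$. By
Lemma \ref{pattern}, we may assume that $\sk(c)\preceq h^\sigma$ for a pattern $\sigma$. Now replace
$H$ and $h$ by $H^\sigma$ and $h^\sigma$, and redefine $s_\xi$, $y_{\xi,m}$ and $J_\xi$ accordingly.
This does not affect $\cA_\xi$, $b_{\xi,i}$ or $a^h_\xi$, and it changes each $J_\xi$ only by a finite set. We now have
\[ c\leq p,\qquad c\Vdash\gamma\in\dot X,\qquad\sk(c)\preceq h.\]

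\begin{Claim}\label{J}
For $\xi\in R$, $h\re\xi$ forces $a^h_\xi\subseteq^*b_\xi[J_\xi]$.
\end{Claim}
\prfC It suffices to see that $J_\xi$ is forced to be infinite. If $\xi=\zeta+1$, then the range of
$L_\zeta$ is infinite and almost included in $a^h_\zeta\subseteq b_\zeta[\omega]$. Suppose that $\xi$ is a limit,
$r\leq h\re\xi$ and $i_0<\omega$. Choose $m$ with $\xi_m\notin\Delta(r,h\re\xi)$. Remove from
$T^r_{\xi_m}$ the immediate successors of the stem whose last value is not in
$b_{\xi_m}[\omega\setminus i_0]$. The resulting condition forces $J_\xi\not\subseteq i_0$. \qedC{J}

\noindent{\it The copies.}
Let $\cS=\{e\in P:\sk(e)\preceq h\}$. For $e,e'\in\cS$ write $e'\sqsubseteq e$ if
\begin{itemize}
\item[i)] $\dom(e)\subseteq\dom(e')$, and $\Vdash a^{e'}_\nu\subseteq^*a^e_\nu$ for all $\nu\in\dom(e)$;
\item[ii)] $\Vdash T^{e'}_\nu\subseteq T^e_\nu$ for all $\nu\in\dom(e)\setminus R$;
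\item[iii)] $\sk(e')\Vdash\sk(e)\in G$.
\end{itemize}
This is a preorder. It keeps the stems on $R$ fixed and ignores the trees there, while it allows the stems outside $R$
to grow. Let $N$ be a model containing $M$ and all the objects chosen so far. Choose a
$\sqsubseteq$-decreasing sequence $(c_l)_{l<\omega}$ in $\cS\cap N$ with $c_0=c$ which is generic over $N$. That is, every
set in $N$ which is $\sqsubseteq$-dense below $c_l$ contains some $c_{l'}$ with $l'\geq l$.

A $P_\xi$-name $A\in N$, where $\xi\in R$, is {\it large at $\xi$} if
$\Vdash a^{c_l}_\xi\subseteq^*A\subseteq\omega$ for some $l$. The large names are closed under
finite intersections. Since $P_0$ is trivial, we identify $P_0$-names with their values.

Fix an enumeration of the formulas of set theory. We choose increasing finite sets $F_j$ with
union $N$, maps $\pi_j:F_j\to M$, and integers $0=u_0\leq v_0<u_1\leq v_1<\cdots$ with the following properties.
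\begin{itemize}
\item[(1)] $c_j\in F_j$, and $b_{\xi,i}\in F_j$ whenever $\xi\in F_j\cap R$ and $i<u_j$.
\item[(2)] $\pi_j$ is the identity on $F_j\cap M$. It preserves the truth value in $\mathcal H(\theta)$ of the
first $j$ formulas, for all tuples from $F_j$.
\item[(3)] $d_j=\pi_j(c_j)$ is a condition with $\sk(d_j)\in H$.
\item[(4)] If $\xi\in F_j\cap R$, $A\in F_j$ and $\pi_j(A)\in\cA_\xi$, then
$\Vdash b_{\xi,i}\in\pi_j(A)$ for all $i\geq v_j$.
\item[(5)] There is $i\in[v_j,u_{j+1})$ such that $b_{0,i}$ belongs to every member of $F_j$ which is
large at $0$.
\end{itemize}
Given $u_j$, choose $F_j$ as in (1). Consider the conditions which are the image of $c_j$ under
some map from $F_j$ to $\mathcal H(\theta)$ satisfying (2). They form a set $S$ which is definable from
$F_j\cap M$, so $S\in M$. Since $c_j\in S$, Lemma \ref{reflect}\,a) and elementarity give $\pi_j$.
Every large enough $v_j$ satisfies (4), by the definition of $b_{\xi,i}$. Then (5) can be
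arranged, because $a^{c_l}_0\subseteq^*b_0[\omega]$ for all $l$.

By (2), any given statement about elements of $N$ passes to their $\pi_j$-images for almost all $j$.
Moreover, the bound on $j$ depends only on the formula, as long as the parameters are in $F_j$.
We use this constantly. For instance, the relation $c_j\sqsubseteq c_l$ passes to $d_j$ and $\pi_j(c_l)$ for almost all $j$,
with $\pi_j(R)$ in place of $R$. Put
\[ Z=\omega\setminus\bigcup_j[u_j,v_j).\]
Thus, for $i\in Z$ and any $j$, either $v_j\leq i$ or $i<u_j$. In the first case $b_{\xi,i}$ is controlled by (4),
and in the second by (2).

If $A$ is large at $\xi$, then $\Vdash a^{c_j}_\xi\subseteq^*A$ for almost all $j$. So by (3)
there is $j(A)$ such that $\xi,A\in F_j$ and $\pi_j(A)\in\cA_\xi$ for all $j\geq j(A)$. Let
$\Gamma(A)$ be the $P_\xi$-name for
\[ b_\xi[Z]\cap\bigcap_{j\geq j(A)}\pi_j(A).\]
Omitting finitely many $j$ changes this set only by a finite set. Hence
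$\Vdash\Gamma(A\cap A')\subseteq^*\Gamma(A)\cap\Gamma(A')$.

Define a bound $q$ of $H$ as follows. If all the sets $\Gamma(A)$ with $A$ large at $\xi$ are infinite,
then $a^q_\xi\subseteq b_\xi[Z]$ is an infinite pseudo-intersection of them. Otherwise
$a^q_\xi=b_\xi[\omega]$. Our aim is to prove, for all $\xi\in R$:
\begin{description}
\item[$(\mathrm A_\xi)$] {\it $q\re\xi$ forces that $\Gamma(A)$ is infinite for every $A$ which is large at $\xi$.}
\end{description}

For a generic filter $G\ni q$ put
\[ G^*=\{e\in N\cap P:\pi_j(e)\in G\mbox{ for almost all }j\}.\]
This set is upward closed in $N\cap P$, and any finitely many of its members have a common
extension. It is closed under unions of two conditions with disjoint domains. It contains every
$\sk(c_l)$, since $q\leq\sk(d_j)$ and $\sk(d_j)\Vdash\sk(\pi_j(c_l))\in G$ for almost all $j$.
For $\xi\in R$, the set $G^*\cap P_\xi$ is computed from $G_\xi$.
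Along with $(\mathrm A_\xi)$ we prove instances of the following statement, where $\eta\in N$:
\begin{description}
\item[$(\mathrm B_\eta)$] {\it $q$ forces that $G^*$ meets every open dense subset of $P_\eta$ which belongs to $N$.}
\end{description}
If $(\mathrm B_\eta)$ holds, then $G^*\cap P_\eta$ is an $N$-generic filter on $P_\eta$.

\medskip\noindent{\it Three tools for the induction.}

\begin{Claim}\label{trees}
Assume $(\mathrm A_\xi)$. Let $T\in N$ be a $P_\xi$-name for an $a^{c_l}_\xi$-tree. Then, for every large enough
$j^*$, $q\re\xi$ forces the following. Each $\pi_j(T)$ with $j\geq j^*$ is an $a^q_\xi$-tree. If a node $t$
belongs to all these trees and extends their stems, then
\[ a^q_\xi\subseteq^*\{n:t\conc n\in\pi_j(T)\mbox{ for all }j\geq j^*\}.\]
\end{Claim}
\prfC For almost all $j$, $\pi_j(T)$ names an $a^{d_j}_\xi$-tree, and hence an $a^q_\xi$-tree.
Let $A_t\in N$ name $\{n:t\conc n\in T\}$ if $t\in T$ extends the stem, and name $\omega$ otherwise.
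Then $A_t$ is large at $\xi$. For almost all $j$, $\pi_j(A_t)$ is obtained from $\pi_j(T)$ in the same way.
So $a^q_\xi\subseteq^*\Gamma(A_t)$ takes care of all but finitely many $j$ at once. Each
of the remaining $j$ removes only finitely many points of $a^q_\xi$. \qedC{trees}

\begin{Claim}\label{lift}
Let $\eta\leq\omega_2$, and assume $(\mathrm A_\xi)$ for all $\xi\in R\cap\eta$. For each $l$ there is
$j(l)$ with the following property. If $\zeta<\eta$, $r\leq q$ and
$\Delta(r,q)\cap[\zeta,\eta)=\emptyset$, then $r$ has a pure extension with the same domain which forces
\[ \pi_j(c_l)\re[\zeta,\eta)\in G\quad\mbox{for all }j\geq j(l).\]
\end{Claim}
\prfC For $j\geq l$ we have $c_j\sqsubseteq c_l$, and the stems of $c_j$ and $c_l$ agree on $R$. Choose $j(l)$
so that these facts pass to $d_j$ and $e_j=\pi_j(c_l)$ for all $j\geq j(l)$.
For such $j$ and for $\xi\in\dom(e_j)$ we have $\xi\in R$ and
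\[ \Vdash a^q_\xi\subseteq^*a^{e_j}_\xi\mbox{ and }s^{e_j}_\xi\subseteq s_\xi\in T^{e_j}_\xi.\]
Indeed, $d_j$ has the stem $s_\xi$ at $\xi$. If $\xi\in\pi_j(R)$, then $e_j$ has the same stem.
Otherwise $\Vdash T^{d_j}_\xi\subseteq T^{e_j}_\xi$.

For fixed $\xi\in R\cap\eta$ we have $T^{e_j}_\xi=\pi_j(T^{c_l}_\xi)$ for almost all $j$. Let $T_\xi$
consist of the nodes comparable with $s_\xi$ which lie in $T^{e_j}_\xi$ for all $j\geq j(l)$ with
$\xi\in\dom(e_j)$. By Claim \ref{trees}, $q\re\xi$ forces that $T_\xi$ is an $a^q_\xi$-tree with stem $s_\xi$.
Intersect $T^r_\xi$ with $T_\xi$ for all $\xi\in R\cap[\zeta,\eta)$. This gives a pure extension $r'$ of $r$.

Let $j\geq j(l)$. Since $r'\leq\sk(d_j)$ and $\sk(d_j)\Vdash\sk(e_j)\in G$, the conditions
$r''\leq r',\,\sk(e_j)$ are dense below $r'$. For each of them $\Delta(r'',\sk(e_j))$ is finite, and
$r''\re\xi\Vdash r''(\xi)\leq e_j(\xi)$ for $\xi\in\dom(e_j)\cap[\zeta,\eta)$. So
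$r''\leq e_j\re[\zeta,\eta)$. \qedC{lift}

Let $\xi\in R$ be nonzero and let $A$ be large at $\xi$. Let $\varphi_m(A)$ be the $P_\xi$-statement
\[ \forall i\,(y_{\xi,m}=b_{\xi_m,i}\ \rightarrow\ b_{\xi,i}\in A).\]

\begin{Claim}\label{success}
{\rm a)} If $e\in\cS$ and $\Vdash a^e_\xi\subseteq^*A$, then $\sk(e)\re\xi$ forces $\varphi_m(A)$ for infinitely many $m$.\\
{\rm b)} Suppose that $e\in N\cap P_\xi$ forces $\varphi_m(A)$. Then for every large enough $j^*$ the following
is forced. If $\pi_j(e)\in G$ for all $j\geq j^*$, and $y_{\xi,m}=b_{\xi_m,i}$ for some
$i\in Z\setminus v_{j^*}$, then $b_{\xi,i}\in\Gamma(A)$.
\end{Claim}
\prfC a): By Claim \ref{J}, it is forced that $b_{\xi,i}\in A$ for infinitely many $i\in J_\xi$.
Each such $i$ satisfies $y_{\xi,m}=b_{\xi_m,i}$ for some $m$, and this $m$ determines $i$.

b): Let $j\geq j(A)$. If $v_j\leq i$, then $b_{\xi,i}\in\pi_j(A)$ by (4). Otherwise $i<u_j$, and so $j>j^*$.
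If $j^*$ is large enough, then $F_j$ contains $e$, $\xi$, $\xi_m$ and $y_{\xi,m}$. By (1) it also contains
$b_{\xi_m,i}$ and $b_{\xi,i}$. The last three names are in $M$, so $\pi_j$ fixes them. By (2),
\[ \pi_j(e)\Vdash y_{\xi,m}=b_{\xi_m,i}\ \rightarrow\ b_{\xi,i}\in\pi_j(A).\]
So again $b_{\xi,i}\in\pi_j(A)$. \qedC{success}

\noindent{\it The induction.}
The next three claims prove $(\mathrm A_\xi)$ and $(\mathrm B_\xi)$ for all $\xi\in R$.

\begin{Claim}\label{zero}
$(\mathrm A_0)$ and $(\mathrm B_0)$ hold.
\end{Claim}
\prfC $(\mathrm B_0)$ is trivial. Let $A$ be large at $0$. For large $j$, take $i$ as in (5). Then
$i\in Z$ and $b_{0,i}\in A$. We have $b_{0,i}\in\pi_{j'}(A)$ by (4) if $j(A)\leq j'\leq j$,
and by (1) and (2) if $j'>j$. So $\Gamma(A)$ is infinite. \qedC{zero}

\begin{Claim}\label{succ}
If $\xi=\zeta+1\in R$, then $(\mathrm A_\zeta)$ and $(\mathrm B_\zeta)$ imply
$(\mathrm A_\xi)$ and $(\mathrm B_\xi)$.
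\end{Claim}
\prfC Let $G\ni q$ be generic and write $L=L_\zeta$. Suppose that $(T_t)_t\in N$ is a family of $P_\zeta$-names, where $T_t$ names an
$a^{c_l}_\zeta$-tree with stem $t$. Let $t\mapsto j_t$ be any function in $V[G_\zeta]$ whose values are large enough for
Claim \ref{trees}, and for $\pi_j(T_t)$ to have stem $t$ when $j\geq j_t$. Then:
\begin{itemize}
\item[$(*)$] For almost all $n$, with $t=L\re n$, we have $L\in[\pi_j(T_t)]$ for all $j\geq j_t$, and
$L(n)\in b_\zeta[Z\setminus v_{j_t}]$.
\end{itemize}
Indeed, $\bigcap_{j\geq j_t}\pi_j(T_t)$ is an $a^q_\zeta$-tree with stem $t$. It remains one if we
restrict the first value after $t$ to $b_\zeta[Z\setminus v_{j_t}]$. So $(*)$ follows from Lemma \ref{Q}\,c).

For $f\in P_\zeta$, write $f*T_t$ for $f\cup\{(\zeta,(a^{c_l}_\zeta,T_t))\}$. Note that
$\pi_j(a^{c_l}_\zeta)\in\cA_\zeta$ for almost all $j$, and that the value of every name in $\cA_\zeta$ is in $U_\zeta$.

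To prove $(\mathrm B_\xi)$, let $D\in N$ be open dense in $P_\xi$. It induces an open dense subset of $Q$ in
$V[G_\zeta]$. Shrinking the set $a^e_\zeta$ of a condition $e\in\cS$ gives a $\sqsubseteq$-extension.
So, by the genericity of $(c_l)_l$, there are $l$ and names $T_t$, $\rho(t)$ in $N$ which are forced to
satisfy Lemma \ref{Q}\,b) for this dense set, with $a'=a^{c_l}_\zeta$.

Let $\rho^*(t)$ be the value of $\rho(t)$ decided by $G^*\cap P_\zeta$. For almost all $n$,
$(*)$ gives $L\re(n+1)\in\pi_j(T_{L\re n})$ for almost all $j$. The members of $G^*$ which decide whether this node lies in
$T_{L\re n}$ must therefore decide it positively. Hence either $\rho^*(L\re n)=0$ or
$\rho^*(L\re(n+1))<\rho^*(L\re n)$. So some $t=L\re n$ as in $(*)$ has $\rho^*(t)=0$.
Below any condition forcing $\rho(t)=0$, the conditions $f$ with $f*T_t\in D$ are dense. By $(\mathrm B_\zeta)$ there is
such an $f$ in $G^*$. By $(*)$, $f*T_t\in G^*$.

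To prove $(\mathrm A_\xi)$, let $A$ be large at $\xi$. By Lemma \ref{Q}\,a) and genericity, there are $l$ with
$\Vdash a^{c_l}_\xi\subseteq^*A$, and $P_\zeta$-names $T_t$, $Y$ in $N$, with the following property. In $V[G_\zeta]$, the condition
$(a^{c_l}_\zeta,T_t)$ forces $\varphi_{|t|}(A)$ if $t\in Y$, and it forces $\neg\varphi_{|t|}(A)$ otherwise.
By Lemma \ref{Q}\,c) and Claim \ref{success}\,a), $\sk(c_l)\re\xi$ forces that $L_\zeta\re n\in Y$ for infinitely many $n$.

Let $Y^*\in V[G_\zeta]$ be the set of those $t$ for which some $f_t\in G^*\cap P_\zeta$ forces $t\in Y$. By $(\mathrm B_\xi)$, there
are arbitrarily long $t$ such that some $e\in G^*\cap P_\xi$ forces $t\subseteq L_\zeta$ and $t\in Y$.
For such $t$ we have $t\in Y^*$. We also have $t\subseteq L$, because $\pi_j(e)\in G$ for almost all $j$. Thus $L\re n\in Y^*$ for
infinitely many $n$.

For $t\in Y^*$, the condition $f_t*T_t$ forces $\varphi_{|t|}(A)$. In $V[G_\zeta]$, choose $j_t\geq|t|$
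large enough for $(*)$ and for Claim \ref{success}\,b) applied to this condition. Choose it also so large that, for all $j\geq j_t$, we have
$\pi_j(f_t)\in G_\zeta$ and $\pi_j(a^{c_l}_\zeta)\in\cA_\zeta$, and $\pi_j$ respects the definition of $f_t*T_t$.
Now let $t=L\re n\in Y^*$ be as in $(*)$. Then $\pi_j(f_t*T_t)\in G$ for all $j\geq j_t$, and
$y_{\xi,n}=b_{\zeta,i}$ for some $i\in Z\setminus v_{j_t}$. So $b_{\xi,i}\in\Gamma(A)$. Since $i\geq n$, the set
$\Gamma(A)$ is infinite. \qedC{succ}

\begin{Claim}\label{limit}
Let $\xi\in R$ be a limit, and assume $(\mathrm A_\zeta)$ and $(\mathrm B_\zeta)$ for all $\zeta\in R\cap\xi$. Then
$(\mathrm A_\xi)$ and $(\mathrm B_\xi)$ hold.
\end{Claim}
\prfC Let $\lambda=\sup_m\xi_m\in N$. The interval $[\lambda,\xi)$ is disjoint from $R$, and it may be empty.
For each $r\leq q$ the set $\Delta(r,q)\cap\xi$ is bounded by some $\xi_m$. So Claim \ref{lift} and a density
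argument show that $q$ forces:
\begin{itemize}
\item[$(**)$] For each $l$ there is $m_0$ such that $c_l\re[\xi_{m_0},\xi)\in G^*$.
\end{itemize}

{\it Proof of $(\mathrm B_\lambda)$.} Let $D\in N$ be open dense in $P_\lambda$. Applying Lemma \ref{rank} to
$e\re\lambda$, where $e\in\cS$, produces a $\sqsubseteq$-extension of $e$. So there are $l$ and names $\rho_m$ in $N$ such that
$p'=c_l\re\lambda$ satisfies a) and b) of that lemma. Let $G\ni q$ be generic and take $m_0$ as in $(**)$. Let $\rho^*_m$ be the value
of $\rho_m$ decided by $G^*\cap P_{\xi_m}$.

For $m\geq m_0$ the condition
$\sk(c_l)\re\xi_m\cup c_l\re[\xi_m,\xi_{m+1})$ is in $G^*$. Hence $\rho^*_m=0$ or $\rho^*_{m+1}<\rho^*_m$.
So $\rho^*_m=0$ for some $m\geq m_0$. By b) of the lemma and $(\mathrm B_{\xi_m})$, there is
$f\in G^*\cap P_{\xi_m}$ with $f\cup c_l\re[\xi_m,\lambda)\in D$. This condition is in $G^*$.

\smallskip
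To cross the interval $[\lambda,\xi)$ we use the following construction. For $e\in\cS$ put
\[ e^\circ=\sk(e)\re\lambda\cup e\re[\lambda,\xi).\]
Let $W\subseteq P_\xi$ be a set of extensions of $e^\circ$, and let $z\in P_\lambda$ satisfy
$\sk(z)\preceq\sk(e)\re\lambda$. Apply Lemma \ref{mix} at $\lambda$ to $e^\circ$, $W$ and $\sk(z)$, and let $k'$, $w$
be the result. Let $z'$ be the meet of $z$ and $e\re\lambda$ over $k'$, and put
\[ e[W,z]=z'\cup w\cup e\re[\xi,\omega_2).\]
This condition is in $\cS$ because $\dom(w)\cap R=\emptyset$. Moreover $e[W,z]\sqsubseteq e$. Clauses i) and ii) follow from Lemma
\ref{mix}\,a). For iii), take any extension of $\sk(e[W,z])$ and extend its part below $\lambda$ as in Lemma
\ref{mix}\,c). The result extends $\sk(e)$.

\smallskip
{\it Proof of $(\mathrm B_\xi)$.} Let $D\in N$ be open dense in $P_\xi$. For $e\in\cS$, use the construction with
$W=\{r\in D:r\leq e^\circ\}$ and $z=\sk(e)\re\lambda$. Here $W\re\lambda$ is dense below $z$. By Lemma \ref{mix}\,b) and genericity,
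there is $l$ such that the conditions $f\in P_\lambda$ with $f\cup c_l\re[\lambda,\xi)\in D$ are dense below
$\sk(c_l)\re\lambda$. By $(\mathrm B_\lambda)$, one such $f$ is in $G^*$. By $(**)$, so is $f\cup c_l\re[\lambda,\xi)$.

\smallskip
{\it Proof of $(\mathrm A_\xi)$.} Let $A$ be large at $\xi$, let $r\leq q$, and let $i_0<\omega$. We find an extension of $r$ which
forces $\Gamma(A)\not\subseteq i_0$. Fix $m_0$ with $\Delta(r,q)\cap[\xi_{m_0},\xi)=\emptyset$.

We first show that every $e\in\cS$ with $\Vdash a^e_\xi\subseteq^*A$ has an extension $e'\sqsubseteq e$ for which there are
$P_{\xi_m}$-statements $\psi_m$, $m\geq m_0$, such that:
\begin{itemize}
\item[$(\alpha)$] $\sk(e')\re\xi_{m_0}\cup e'\re[\xi_{m_0},\lambda)$ forces that some $\psi_m$ holds.
\item[$(\beta)$] If $f\leq\sk(e')\re\xi_m$ in $P_{\xi_m}$ forces that $m$ is the least index for which $\psi_m$ holds, then
$f\cup e'\re[\xi_m,\xi)\Vdash\varphi_m(A)$.
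\end{itemize}
Let $W_m$ be the set of extensions of $e^\circ$ in $P_\xi$ which force $\varphi_m(A)$. Let $\chi_m$ say that $G_\lambda$ meets
$W_m\re\lambda$. By Claim \ref{success}\,a), $\sk(e)\re\lambda$ forces $\chi_m$ for some $m\geq m_0$.
Apply Lemma \ref{decide} successively for $m\geq m_0$. We get $z_m\in P_\lambda$ and $P_{\xi_m}$-statements $\psi_m$ such that the
skeletons $\sk(z_m)$ are $\preceq$-decreasing below $\sk(e)\re\lambda$, each $z_m\re\xi_m$ is a skeleton, and
$z_m\Vdash\chi_m\leftrightarrow\psi_m$.

At each coordinate only finitely many of the $z_m$ have a tree which is not full.
So they have a meet $z$. Let $W$ consist of the conditions $r'$ such that, for some $m\geq m_0$, $r'\in W_m$ and
$r'\re\lambda$ forces that $m$ is the least index for which $\psi_m$ holds. Put $e'=e[W,z]$.

The condition in $(\alpha)$ extends $\sk(e)\re\lambda$ and all the $z_m$, so $(\alpha)$ holds. For $(\beta)$, consider a generic filter
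containing $f\cup e'\re[\xi_m,\xi)$. It contains $z_m$, so $\chi_m$ holds. Hence $G_\lambda$ meets $W_m\re\lambda$, and
since it contains $f$, it meets $W\re\lambda$. By Lemma \ref{mix}\,b), the filter meets $W$. A member of $W$ which lies in the filter must belong to
$W_m$, because $m$ is the least index. So $\varphi_m(A)$ holds.

By genericity, some $e'=c_l$ satisfies $(\alpha)$ and $(\beta)$, with $(\psi_m)_{m\geq m_0}\in N$. By Claim \ref{lift}, there is
a pure extension $r_1$ of $r$ which forces
\[ \pi_j(c_l)\re[\xi_{m_0},\xi)\in G\quad\mbox{for all }j\geq j(l).\]
Let $G\ni r_1$ be generic. The condition in $(\alpha)$ belongs to $G^*$. By $(\mathrm B_\lambda)$, some
$g\leq\sk(c_l)\re\lambda$ in $G^*\cap P_\lambda$ decides the least $m$ for which $\psi_m$ holds. For this $m$, the condition $f=g\re\xi_m$
already forces that $m$ is the least index. So, by $(\beta)$,
\[ e^*=f\cup c_l\re[\xi_m,\xi)\Vdash\varphi_m(A).\]
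Choose $j^*\geq\max(j(l),i_0)$ large enough for Claim \ref{success}\,b) applied to $e^*$. Choose it also so large that, for all
$j\geq j^*$, we have $\pi_j(f)\in G_{\xi_m}$ and $\pi_j(e^*)=\pi_j(f)\cup\pi_j(c_l)\re[\xi_m,\xi)$.

The statement ``$\pi_j(f)\in G_{\xi_m}$ for all $j\geq j^*$'' is forced by some $f'\leq r_1\re\xi_m$ in $P_{\xi_m}$.
We now return to $V$. The condition
\[ r_2=f'\cup r_1\re[\xi_m,\omega_2)\]
forces $\pi_j(e^*)\in G$ for all $j\geq j^*$, and its stem at $\xi_m$ is still $s_{\xi_m}$. By
$(\mathrm A_{\xi_m})$, $q\re\xi_m$ forces $a^q_{\xi_m}\subseteq b_{\xi_m}[Z]$. So we may shrink the tree of $r_2$ at $\xi_m$ to force
$y_{\xi,m}\in b_{\xi_m}[Z\setminus v_{j^*}]$. By Claim \ref{success}\,b), the resulting extension of $r$ forces
$b_{\xi,i}\in\Gamma(A)$ for some $i\geq v_{j^*}\geq i_0$. As $b_{\xi,i}\geq i$, we are done. \qedC{limit}

We can now finish the proof of the proposition. Since $(\mathrm A_\xi)$ holds for all $\xi\in R$, we may apply Claim \ref{lift} with
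$\eta=\omega_2$, $\zeta=0$, $l=0$ and $r=q$. We get a condition $q'$ with domain $R$ which forces
$\pi_j(c)\in G$ for all $j\geq j(0)$.

For almost all $j$ we have $\pi_j(c)\leq p$ and
$\pi_j(c)\Vdash\pi_j(\gamma)\in\dot X$, and $\pi_j(\gamma)\in M\cap\omega_1=\delta$. Each $\alpha<\delta$ is
below $\gamma$, and hence below almost all $\pi_j(\gamma)$. So a strictly increasing subsequence of the ordinals $\pi_j(\gamma)$,
starting late enough, gives a set $x$ as required for $q'$. \qedof{Proposition \ref{ladder}}

\section{Consistency results}\label{results}

\noindent{\bf Proof of Theorem \ref{main}\ \ }
By Lemmas \ref{reflect} and \ref{h}, $P$ is proper, has the $\aleph_2$-cc, and forces
$\hh=2^{\aleph_0}=\aleph_2$. We read off the $\clubsuit$-sequence from the generic filter, as in
\cite[Lemma 3.9]{FSS}. For each $\delta\in\Lim$, fix in $V$ a bijection $f_\delta:\omega\to\delta$. In $V[G]$ let
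\[ C_\delta=\{f_\delta(L_{\delta+n}(0)):n<\omega\}\]
if this set is cofinal in $\delta$ and has order type $\omega$. Otherwise let $C_\delta$ be some fixed set of that kind.

Let $E\subseteq\Lim$ be stationary in $V$. By properness it remains stationary. Suppose that
$p\Vdash\dot X\in[\omega_1]^{\aleph_1}$. Choose a model $M$ containing $p$ and $\dot X$ with
$\delta=M\cap\omega_1\in E$. Let $x=\{\gamma_n:n<\omega\}$ and $q'$ be given by Proposition \ref{ladder}.

The coordinates $\delta+n$ are not in $M$, so they are not in $\dom(q')$. Extend $q'$ by putting at $\delta+n$ the set $\omega$ and the full tree with stem
$\langle f_\delta^{-1}(\gamma_n)\rangle$, for every $n$. The resulting condition forces $p\in G$ and
$C_\delta=x\subseteq\dot X$. Hence $(C_\delta)_{\delta\in E}$ witnesses $\clubsuit(E)$ in $V[G]$.
\qedof{Theorem \ref{main}}

\begin{Cor}\label{cor}
If {\rm ZFC} is consistent, then so is {\rm ZFC} together with $(\clubsuit)$,
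\[ \aleph_1=\mathfrak t<\hh=\sss=\mathfrak b=\mathfrak g=2^{\aleph_0}=\aleph_2
\qquad\mbox{and}\qquad
\binom{\omega_1}{\omega}\to\binom{\omega_1}{\omega}^{1,1}_2.\]
In particular, the stick principle does not imply $\sss=\aleph_1$.
\end{Cor}
\prf The values of the invariants follow from Theorem \ref{main} and the facts recalled in Section 1.
The polarized relation is a known consequence of $\sss>\aleph_1$ (see \cite{GS3}), and we include the short argument. Given
$F:\omega_1\times\omega\to2$, there is an infinite $a\subseteq\omega$ on which every
$F(\alpha,\cdot)$ is eventually constant. Uncountably many $\alpha$ have the same eventual value and the same
threshold $n$. Then $F$ is constant on the product of this uncountable set with $a\setminus n$.
\qedof{Corollary \ref{cor}}

Our iteration satisfies CH at all intermediate stages, so the construction gives no value of $\hh$ or $\sss$ above $\aleph_2$.

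\begin{Problem}
Is $(\clubsuit)$ consistent with $\hh>\aleph_2$, or with $\sss>\aleph_2$?
\end{Problem}

The finiteness of $\Delta(q,p)$ was used throughout, starting with Lemma \ref{pattern}. The proof therefore says nothing about the
ordinary countable support iteration.

\begin{Problem}
Does $(\clubsuit)$ hold in the Mathias model?
\end{Problem}

\begin{thebibliography}{99}
\bibitem{BD} J.~E.~Baumgartner and P.~Dordal, Adjoining dominating functions,
J. Symbolic Logic 50 (1985), 94--101.
\bibitem{Bl} A.~Blass, Combinatorial cardinal characteristics of the continuum,
in: Handbook of Set Theory, Springer, 2010, 395--489.
\bibitem{Br} J.~Brendle, Cardinal invariants of the continuum and combinatorics on
uncountable cardinals, Ann. Pure Appl. Logic 144 (2006), 43--72.
\bibitem{FSS} S.~Fuchino, S.~Shelah and L.~Soukup, Sticks and clubs,
Ann. Pure Appl. Logic 90 (1997), 57--77; arXiv:math/9804153.
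\bibitem{Ga} S.~Garti, Tiltan, C. R. Math. Acad. Sci. Paris 356 (2018); arXiv:1801.02142.
\bibitem{GS1} S.~Garti and S.~Shelah, Open and solved problems concerning polarized
partition relations, Fund. Math. 234 (2016); numbering as in arXiv:1208.6091.
\bibitem{GS2} S.~Garti and S.~Shelah, Tiltan and superclub, arXiv:2305.09490.
\bibitem{GS3} S.~Garti and S.~Shelah, Superclub, splitting, separating statements,
arXiv:2302.00904.
\bibitem{Gi} M.~Gitik, Prikry-type forcings, in: Handbook of Set Theory, Springer, 2010,
1351--1447.
\bibitem{JS} H.~Judah (J.~Ihoda) and S.~Shelah, $\Delta^1_2$-sets of reals,
Ann. Pure Appl. Logic 42 (1989), 207--223.
\bibitem{Ma} M.~Magidor, How large is the first strongly compact cardinal? or A study on
identity crises, Ann. Math. Logic 10 (1976), 33--57.
\bibitem{Mi1} H.~Mildenberger, The club principle and the distributivity number,
J. Symbolic Logic 76 (2011), 34--46.
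\bibitem{Mi2} H.~Mildenberger, The club principle and a large continuum, revised version of
\cite{Mi1}, 2024, available from the author's web page.
\bibitem{Os} A.~J.~Ostaszewski, On countably compact, perfectly normal spaces,
J. London Math. Soc. (2) 14 (1976), 505--516.
\bibitem{Sh} S.~Shelah, Proper and Improper Forcing, second edition, Springer, 1998.
\bibitem{Tr} J.~K.~Truss, The noncommutativity of random and generic extensions,
J. Symbolic Logic 48 (1983), 1008--1012.
\end{thebibliography}

\end{document}
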